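\documentclass[12pt, oneside, notitlepage]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[An elementary proof of improved $L^\infty$ bounds]
{An elementary proof of improved $L^\infty$ bounds for magnetic eigenfunctions on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chabert and Lefeuvre proved that, on a closed hyperbolic surface, magnetic eigenfunctions at the critical energy improve on Hörmander's $L^\infty$ bound by a power. We give a short proof which uses only Green's formula, one explicit radial function and a comparison of areas. For energies within $\mc{O}(k^{-\ell})$ of the critical one, it gives the stronger bound $\mc{O}(k^{1/2-\min(\ell/4,1/6)}\sqrt{\log k})$. A dimension count shows that this exponent is optimal for $\ell \leq 2/3$, and recovers the saturation of Hörmander's bound at subcritical energies.
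\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Throughout, $\Sigma$ is a closed, connected, oriented surface of curvature $-1$, and $L \to \Sigma$ is a Hermitian line bundle with a unitary connection of curvature $-iB\vol$, where $B>0$ is constant. We write $\nabla$ for the induced connection on $L^{\otimes k}$, and $\Delta_k := \tfrac12 \nabla^*\nabla$ for the \emph{magnetic Laplacian}. A sequence of eigenfunctions has energy $E \geq 0$ if
\begin{equation}
\label{equation:energy}
\Delta_k u_k = \mu_k u_k, \qquad \|u_k\|_{L^2}=1, \qquad k^{-2}\mu_k \to E \quad \text{as } k \to +\infty.
\end{equation}
For such a sequence, Hörmander's bound \cite{Hormander} is $\|u_k\|_{L^\infty} = \mc{O}(k^{1/2})$.

At the \emph{critical energy} $E_c := B^2/2$, the classical trajectories are horocycles; below it, they are circles. Near $E_c$, we quantify the convergence in \eqref{equation:energy} by a parameter $\ell>0$:
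\begin{equation}
\label{equation:critical}
\Delta_k u_k = \mu_k u_k, \qquad \|u_k\|_{L^2}=1, \qquad k^{-2}\mu_k = E_c + \mc{O}(k^{-\ell}).
\end{equation}
The main theorem of Chabert and Lefeuvre \cite[Theorem 1.3]{Chabert-Lefeuvre} states that \eqref{equation:critical} implies
\begin{equation}
\label{equation:known}
\|u_k\|_{L^\infty} \leq C k^{1/2-\theta\min(\ell,1/15)/155800},
\end{equation}
whenever $0<\theta<1/2$ and $\theta(1-\theta)$ is at most the spectral gap of $\Sigma$. Our aim is to give an elementary proof of this theorem. We state the lower bounds first, since they show what exponent can be expected.

\subsection{Subcritical energy regime: lower bounds}

Below $E_c$, the eigenvalues have large multiplicity, and this alone forces some eigenfunctions to be large.

\begin{theorem}[Lower bounds]
\label{theorem:lower}
Let $0 \leq E<E_c$ and $0<\ell<2$.
\begin{enumerate}[label=\emph{(\roman*)}]
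\item Some sequence satisfying \eqref{equation:energy} has
\[
\liminf_{k\to+\infty} k^{-1/2}\|u_k\|_{L^\infty} \geq (2\pi)^{-1/2}(B^2-2E)^{1/4}.
\]
\item Some sequence satisfying \eqref{equation:critical} has
\[
\liminf_{k\to+\infty} k^{-1/2+\ell/4}\|u_k\|_{L^\infty} \geq (2\pi)^{-1/2}.
\]
\end{enumerate}
\end{theorem}

Item (i) is \cite[Theorem 1.1]{Chabert-Lefeuvre} with an explicit constant. It is proved there by superposing Gaussian beams into \emph{magnetic zonal states}. That paper also computes the defect measures of these states and discusses $L^p$ norms for finite $p$; we do not address these two topics.

\subsection{Critical energy regime: improved $L^\infty$ bounds}

Our main result is the following.

\begin{theorem}[Polynomial improvement]
\label{theorem:main}
Let $\ell>0$ and let $(u_k)$ satisfy \eqref{equation:critical}. There is $C>0$ such that, for all $k \geq 2$,
\[
\|u_k\|_{L^\infty} \leq C k^{1/2-\min(\ell/4,\,1/6)}\sqrt{\log k}.
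\]
\end{theorem}

Since $\min(\ell/4,1/6) > \theta\min(\ell,1/15)/155800$, this implies \eqref{equation:known} for all admissible $\ell$ and $\theta$. The exponent no longer depends on the surface. By Theorem \ref{theorem:lower}, item (ii), it is optimal for $\ell \leq 2/3$, which answers in this range a question raised in \cite[\S1.3]{Chabert-Lefeuvre}. We make no claim of optimality for $\ell>2/3$, nor for the logarithm.

To our knowledge, the only earlier proof of \eqref{equation:known} is that of \cite{Chabert-Lefeuvre}; see also the survey \cite{Lefeuvre}. It first controls $|u_k(x)|$ by the mass of $u_k$ on a small ball, through a microlocal version of estimates of Donnelly \cite{Donnelly} and Sogge \cite{Sogge}. This mass is then bounded by the quantitative quantum unique ergodicity theorem of Charles and Lefeuvre \cite{Charles-Lefeuvre}, which rests on an Egorov theorem for polynomially long times and on Burger's effective equidistribution of horocycles \cite{Burger}. The proof below needs none of these ingredients.

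The exponent $1/3$ has appeared before in a special case. When $L$ is the canonical bundle, raising the weight of a \emph{fixed} Maass form gives eigenfunctions for which $2\mu_k-k^2$ is constant. Their values at a point are the spherical Fourier coefficients of the form, and Reznikov \cite{Reznikov} bounded them by $\mc{O}(k^{1/3+\eps})$ using representation theory. Other proofs of a power saving for a fixed form, based on equidistribution and on lattice point asymptotics, are given in \cite{BBKT,Reznikov-Su}.

Our strategy is to write down an approximate Green function on $\HH^2$ at a slightly complex energy, and to sum it over the lifts of a point, estimating each term by its modulus. The tools are classical. Green functions were used to bound eigenfunctions by Avakumovi\'c \cite{Avakumovic}. Summing a parametrix over the universal cover is the method of Bérard \cite{Berard}, applied to resolvents in \cite{BSSY}. Our radial function is the Bessel-type WKB approximation of Langer and Olver \cite[Chapter 12]{Olver}.

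These tools gain a power here, and not just a logarithm, for the following reason. Measure the distance $r$ through $t := \sinh(r/2)$. At the critical energy, the Green function has size $(kt)^{-1/2}$, and a disk of radius $r$ contains $\mc{O}(1+t^2)$ lifts of a given point. Both quantities are the same as on a flat torus at frequency $k$ and distance $t$. Accordingly, the bound $k^{2/3}\log k$ for $|u_k|^2$ has the exponent of Sierpi\'nski's estimate in the Gauss circle problem.

\subsection{Organization of the paper}

Three standard facts are collected in \S\ref{section:preliminaries}. In \S\ref{section:green}, we show how an approximate Green function controls eigenfunctions, and we construct one on $\HH^2$. The two theorems are deduced in \S\ref{section:proof}; their proofs are independent.

\section{Preliminaries}
\label{section:preliminaries}

We set
\[
b := kB, \qquad P := \nabla^*\nabla = 2\Delta_k,
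\]
so that the critical energy corresponds to the value $b^2$ of $P$. Hermitian products are linear in the first variable. The covering map is $q : \HH^2 \to \Sigma$, and we keep the notation $\nabla$, $P$ on $q^*L^{\otimes k}$.

\subsection{Radial sections}

Let $(r,\vartheta)$ be polar coordinates centered at $o \in \HH^2$. Transporting a unit vector of the fiber at $o$ along the geodesics issued from $o$ gives a smooth unit section $s$ of $q^*L^{\otimes k}$. Write $\nabla s = -i\beta \otimes s$. Then $\beta(\partial_r)=0$ and $d\beta = b\sinh r\, dr\wedge d\vartheta$, so $\beta = b(\cosh r-1)\,d\vartheta$. This form is coclosed, orthogonal to $dr$, and has norm $b\tanh(r/2)$. Hence, for $r>0$,
\begin{equation}
\label{equation:radial}
P(f(r)s) = (\mc{L}f)(r)\,s, \qquad \mc{L}f := -f''-\coth(r) f' + b^2\tanh^2(r/2)f.
\end{equation}

\subsection{Counting lifts}

For $o,y \in \HH^2$, let $t(o,y) := \sinh(d(o,y)/2)$.

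\begin{lemma}
\label{lemma:count}
There is $C>0$, depending only on $\Sigma$, such that for every fiber $X = q^{-1}(x)$, every $y \in \HH^2$ and every $T \geq 1$,
\[
\sum_{\substack{o \in X \\ 0<t(o,y)\leq 2T}} t(o,y)^{-1/2} \leq C\left(T^{3/2} + d(y,X\setminus\{y\})^{-1/2}\right).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the injectivity radius of $\Sigma$. The open disks of radius $\rho$ centered on $X$ are disjoint, and a disk of radius $r$ has area $4\pi\sinh^2(r/2)$. Comparing areas, at most $C(1+\tau^2)$ points of $X$ satisfy $t(o,y) \leq \tau$. Thus, for $j \geq 0$, the points with $2^j < t(o,y) \leq 2^{j+1}$ contribute $\mc{O}(2^{3j/2})$, and these contributions add up to $\mc{O}(T^{3/2})$. For the $\mc{O}(1)$ remaining points, use $t(o,y) \geq d(o,y)/2$.
\end{proof}

\subsection{The Hankel function}

On the sector $0 \leq \arg\zeta \leq \pi/4$, let
\[
W(\zeta) := \tfrac{i}{4}\,\zeta^{1/2}H_0^{(1)}(\zeta).
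\]
Bessel's equation and the series expansion of $H_0^{(1)} = J_0+iY_0$ read
\begin{equation}
\label{equation:hankel}
W'' = -\Big(1+\frac{1}{4\zeta^2}\Big)W, \qquad \zeta^{-1/2}W(\zeta) = -\frac{1}{2\pi}J_0(\zeta)\log\zeta + A(\zeta),
\end{equation}
where $J_0$ and $A$ are even entire functions, $J_0(0)=1$ and $\im A(0) = 1/4$. Together with the leading asymptotics of $H_0^{(1)}$ and of its derivative at infinity, this gives
\begin{equation}
\label{equation:hankel-bounds}
|W(\zeta)| \leq Ce^{-\im\zeta} \quad (\zeta \neq 0), \qquad |W'(\zeta)| \leq Ce^{-\im\zeta} \quad (|\zeta| \geq 1).
\end{equation}
See \cite[\S\S10.8, 10.13, 10.17]{NIST}.

\section{Bounding the $L^\infty$ norm by an approximate Green function}
\label{section:green}

\subsection{A pointwise inequality}

If $Pu=\lambda u$ and $\|u\|_{L^2}=1$, it is well known that $|u(x)|^2$ is controlled by the imaginary part of the resolvent kernel on the diagonal. The next statement requires only an approximation of this kernel.

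\begin{proposition}
\label{proposition:pointwise}
Let $x \in \Sigma$, $\lambda \in \R$ and $\eta>0$. Let $F$ be a smooth section of $L^{\otimes k}$ over $\Sigma\setminus\{x\}$ which, near $x$, has the form
\begin{equation}
\label{equation:singularity}
F = \Big(-\frac{1}{2\pi}\log r + h\Big)s, \qquad r := d(x,\cdot),
\end{equation}
where $s$ is a smooth unit section and $h$ is a Lipschitz function. Assume that $R := (P-\lambda-i\eta)F$, computed on $\Sigma\setminus\{x\}$, is square integrable. If $Pu=\lambda u$ and $\|u\|_{L^2}=1$, then
\[
|u(x)|^2 \leq 2\eta \im h(x) + \|R\|_{L^2}^2.
\]
\end{proposition}

\begin{proof}
For $v$ smooth away from $x$, Green's formula gives
\[
\int_{r>\eps} \big(\langle PF,v\rangle - \langle F,Pv\rangle\big) = \int_{r=\eps} \big(\langle \nabla_{\partial_r}F,v\rangle - \langle F,\nabla_{\partial_r}v\rangle\big).
\]
By \eqref{equation:singularity}, we have $\nabla_{\partial_r}F = -(2\pi r)^{-1}s+\mc{O}(1)$ and
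\[
\im\langle\nabla_{\partial_r}F,F\rangle = (2\pi r)^{-1}\im h + \mc{O}(|\log r|).
\]
Taking $v=u$, then $v=F$, and letting $\eps \to 0$, we get
\[
\langle R+i\eta F,u\rangle_{L^2} = -\langle s(x),u(x)\rangle, \qquad \eta\|F\|_{L^2}^2 + \im\langle R,F\rangle_{L^2} = \im h(x).
\]
Therefore, by the Cauchy--Schwarz inequality,
\[
\begin{split}
|u(x)|^2 \leq \|R+i\eta F\|_{L^2}^2 &= \|R\|_{L^2}^2 + 2\eta\im\langle R,F\rangle_{L^2} + \eta^2\|F\|_{L^2}^2 \\
&= \|R\|_{L^2}^2 + 2\eta\im h(x) - \eta^2\|F\|_{L^2}^2,
\end{split}
\]
and we drop the last term.
\end{proof}

\subsection{Construction on the hyperbolic plane}

In this subsection, all constants are absolute, and $t := \sinh(r/2)$, $c := \cosh(r/2)$.

\begin{proposition}
\label{proposition:radial}
Let $b$ be large enough, and let $\lambda,T \in \R$ satisfy
\begin{equation}
\label{equation:parameters}
1 \leq T \leq b^{1/3}, \qquad |\lambda-b^2| \leq \frac{b^2}{20T^2}.
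\end{equation}
Set $\eta := 2T^{-1}b\log b$ and $z := \lambda+i\eta$. There is a smooth function $f$ of $r>0$, vanishing for $t \geq 2T$, such that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $f+\frac{1}{2\pi}\log r$ extends to a $C^1$ function on $[0,+\infty)$, whose imaginary part at $0$ is at most $1/4$;
\item $|f| + |(\mc{L}-z)f| \leq C(bt)^{-1/2}$ for all $r>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on the interval $t \leq 2T$, where $c^2 = 1+t^2 \leq 5T^2$. Using principal square roots, define
\[
p(r) := \sqrt{z-b^2\tanh^2(r/2)}, \qquad \zeta(r) := \int_0^r p, \qquad G(r) := \frac{W(\zeta(r))}{\sqrt{p(r)\sinh r}}.
\]
The function $f$ will be a truncation of $G$.

\medskip
\emph{Step 1. Size of $G$.} We have $p^2 = b^2/c^2+(z-b^2)$. For large $b$, \eqref{equation:parameters} gives $\eta \leq b^2/(20T^2)$, hence $|z-b^2| \leq b^2/(10T^2) \leq b^2/(2c^2)$. As $\im p^2=\eta>0$, both $p$ and $\zeta$ have argument in $(0,\pi/4)$, and
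\begin{equation}
\label{equation:p}
\frac{b}{2c} \leq \re p \leq |p| \leq \frac{2b}{c}, \qquad |p'|+|p''| \leq C|p|.
\end{equation}
The last bound holds because the first two derivatives of $p^2$ are $\mc{O}(b^2/c^2)$. Since $\im p = \eta/(2\re p) \geq \eta c/(4b)$ and $c$ is increasing, integration gives
\begin{equation}
\label{equation:zeta}
\re\zeta \geq \frac{br}{2c} \geq \frac{r|p|}{4}, \qquad \im\zeta \geq \frac{\eta t}{2b} = \frac{t}{T}\log b.
\end{equation}
Finally, $|p|\sinh r = 2tc|p| \geq bt$, so that by \eqref{equation:hankel-bounds},
\begin{equation}
\label{equation:G}
|G| \leq C(bt)^{-1/2}\,b^{-t/T}.
\end{equation}

\medskip
\emph{Step 2. The equation.} Let $w := p^{-1/2}W(\zeta)$, so that $G = w/\sqrt{\sinh r}$. Then
\[
(\mc{L}-z)G = -\frac{1}{\sqrt{\sinh r}}\left(w''+\Big(p^2+\frac{1}{4\sinh^2r}-\frac14\Big)w\right).
\]
The terms containing $W'$ cancel in $w''$, leaving $w'' = (p^{-1/2})''W(\zeta)+p^{3/2}W''(\zeta)$. By \eqref{equation:hankel}, we obtain
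\[
(\mc{L}-z)G = VG, \qquad V := \frac14\Big(1+\frac{p^2}{\zeta^2}-\frac{1}{\sinh^2r}\Big) + \frac{p''}{2p} - \frac{3(p')^2}{4p^2}.
\]
We claim that $|V| \leq C$. The last two terms are bounded by \eqref{equation:p}. For $r \geq 1$, so is the first one, because $|p/\zeta| \leq 4/r$ by \eqref{equation:zeta}. For $r \leq 1$, we have $p'(0)=0$ and $p''=\mc{O}(b)$, so
\[
rp-\zeta = \int_0^r \tau p'(\tau)\,d\tau = \mc{O}(br^3).
\]
Dividing by $r\zeta$ and using \eqref{equation:zeta} gives $p/\zeta = 1/r+\mc{O}(r)$. Thus $p^2/\zeta^2$ and $1/\sinh^2 r$ both equal $1/r^2+\mc{O}(1)$, and the claim follows.

\medskip
\emph{Step 3. Truncation.} Fix a smooth function $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[3/2,+\infty)$. Set $\chi(r) := \chi_0(t/T)$ and $f := \chi G$. Then
\[
(\mc{L}-z)f = \chi VG - 2\chi'G' - (\chi''+\coth(r)\chi')G.
\]
The functions $\chi'$ and $\chi''$ are $\mc{O}(1)$ and vanish unless $T \leq t \leq 2T$. In this range, $r \geq 1$, and \eqref{equation:zeta} gives $|\zeta| \geq \re\zeta(1) \geq 1$ and $e^{-\im\zeta} \leq 1/b$. As $|p| \leq 2b$, it follows from \eqref{equation:hankel-bounds} and \eqref{equation:p} that, in the same range,
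\[
|G'| = \frac{\big|pW'(\zeta)-\tfrac12(p'/p+\coth r)W(\zeta)\big|}{\sqrt{|p|\sinh r}} \leq C(bt)^{-1/2}.
\]
With \eqref{equation:G} and Step 2, this proves (ii).

\medskip
\emph{Step 4. The singularity.} Near $r=0$, the functions $\zeta/r$ and $\zeta/(p\sinh r)$ are smooth and even, with values $\sqrt z$ and $1$ at $0$. By \eqref{equation:hankel}, we can therefore write $G = -\frac{1}{2\pi}A_1\log r + A_2$, where $A_1$ and $A_2$ are smooth and even, $A_1(0)=1$, and $A_2(0) = A(0)-\frac{1}{4\pi}\log z$. The function $(A_1-1)\log r$ is $C^1$ and vanishes at $0$, and $\im A_2(0) = \frac14-\frac{1}{4\pi}\arg z \leq \frac14$. This proves (i).
\end{proof}

\section{Proof of main results}
\label{section:proof}

\subsection{Lower bounds}

We use the classical construction of Landau levels by raising operators \cite{Iengo-Li,Ferapontov-Veselov}, followed by the usual passage from multiplicities to $L^\infty$ norms.

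\begin{proof}[Proof of Theorem \ref{theorem:lower}]
Say that a Hermitian line bundle with unitary connection has \emph{field} $a$ if its curvature is $-ia\vol$. The canonical bundle $K$ has field $1$. Let $M$ have field $a>0$, let $P_M := \nabla^*\nabla$ on $M$, and let $D := \nabla^{1,0}$, which maps sections of $M$ to sections of $M\otimes K$. The Bochner--Kodaira identities are
\[
P_M = 2\bar\partial^*\bar\partial + a = 2D^*D-a, \qquad P_{M\otimes K} = 2DD^*+a+1.
\]
They show that $P_M=a$ on holomorphic sections, that $D$ is injective, and that
\[
\big(P_{M\otimes K}-(a+1)^2\big)D = D\big(P_M-a^2\big).
\]

Let $m \geq 0$ be an integer with $a := b-m>1/2$, and take $M = L^{\otimes k}\otimes K^{-m}$. By the Riemann--Roch theorem, the holomorphic sections of $M$ form a space of dimension at least $(2a-1)\vol(\Sigma)/(4\pi)$. Applying $m$ successive operators $D$ embeds it in the eigenspace of $P$ with eigenvalue
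\[
2\mu_k := b^2-a^2+a.
\]
If $(e_j)$ is an orthonormal basis of this eigenspace, then $\sum_j|e_j|^2$ has mean at least $(2a-1)/(4\pi)$, so it is at least this large at some point $x$. But $\sum_j|e_j(x)|^2$ is the squared norm of the evaluation map at $x$. Hence some normalized eigenfunction $u_k$ satisfies
\[
\|u_k\|_{L^\infty}^2 \geq \frac{2a-1}{4\pi}.
\]
For large $k$, the choice $m = \lfloor b-k\sqrt{B^2-2E}\rfloor$ gives $\mu_k = Ek^2+\mc{O}(k)$ and proves (i). The choice $m = \lfloor b-k^{1-\ell/2}\rfloor$ gives $\mu_k = E_ck^2+\mc{O}(k^{2-\ell})$ and proves (ii).
\end{proof}

\subsection{Polynomial improvement}

It remains to sum the function $f$ over the lifts of a point.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Decreasing $\ell$ weakens the assumption \eqref{equation:critical}, so we may suppose that $\ell \leq 2/3$. We may also suppose that $k$ is large. Let $\lambda := 2\mu_k$, and fix $C_0 \geq 1$, independent of $k$, such that $|\lambda-b^2| \leq C_0b^{2-\ell}$. Then \eqref{equation:parameters} holds with
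\[
T := (20C_0)^{-1/2}\,b^{\ell/2}.
\]
Let $\eta$, $z$ and $f$ be as in Proposition \ref{proposition:radial}.

Fix $x \in \Sigma$ and a unit vector $e \in L_x^{\otimes k}$. For $o \in X := q^{-1}(x)$, let $s_o$ be the unit section of $q^*L^{\otimes k}$ obtained by transporting $e$ along the geodesics issued from $o$. The locally finite sum
\[
F := \sum_{o\in X} f(d(o,\cdot))\,s_o
\]
is invariant under deck transformations, since they permute its terms. It thus defines a smooth section of $L^{\otimes k}$ over $\Sigma\setminus\{x\}$.

Let $R := (P-z)F$. By \eqref{equation:radial}, Proposition \ref{proposition:radial}(ii) and Lemma \ref{lemma:count},
\[
|R(y)| \leq Cb^{-1/2}\big(T^{3/2}+d(x,y)^{-1/2}\big), \qquad y \in \Sigma\setminus\{x\}.
\]
Since $T \leq b^{1/3}$ and $d(x,\cdot)^{-1}$ is integrable, $\|R\|_{L^2} \leq C$.

Near a lift $o$ of $x$, the terms of $F$ indexed by $o' \neq o$ are smooth. By Proposition \ref{proposition:radial}(i), $F$ has the form \eqref{equation:singularity} with $s=s_o$. Distinct lifts are at least twice the injectivity radius apart, so Proposition \ref{proposition:radial} and Lemma \ref{lemma:count}, applied with $y=o$, give
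\[
\im h(x) \leq \frac14 + \sum_{o'\neq o}|f(d(o',o))| \leq \frac14 + Cb^{-1/2}\big(T^{3/2}+1\big) \leq C.
\]

None of these constants depends on $x$ or $k$. Proposition \ref{proposition:pointwise} now yields
\[
|u_k(x)|^2 \leq C(\eta+1) \leq Ck^{1-\ell/2}\log k,
\]
which is the desired estimate.
\end{proof}

\end{document}
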